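\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A sharp functional central limit theorem for weighted component counts of the Ewens--Pitman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluctuations of a weighted sum of component counts of the Ewens--Pitman partition with $\alpha\in(0,1)$ split into a part due to sampling and a part due to the random frequencies. For arbitrary weights of order $O(j^{\alpha/2}/\sqrt{\log j})$, we prove that the two parts satisfy a joint functional central limit theorem, also in a quenched form, if and only if the candidate Gaussian limits exist and are continuous. The equivalence fails under every larger growth bound. An explicit integral test identifies the growth bounds that alone guarantee convergence. This extends a theorem of Wang for constant weights and solves a problem posed in his paper.
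\end{abstract}

\noindent\textbf{Keywords:} Chinese restaurant process; functional central limit theorem; infinite urn model; metric entropy.

\section{Introduction and main results}

Let $(\Pi_n)_{n\ge1}$ be the partitions generated by the Chinese restaurant process with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$, and let $C_{n,j}$ count the components of $\Pi_n$ of size $j$. Write $P_1>P_2>\cdots$ for the ranked asymptotic frequencies, $\cP$ for the $\sigma$-algebra they generate, and $S_\alpha=\Gamma(1-\alpha)\lim_i iP_i^\alpha$ for the $\alpha$-diversity. Almost surely \cite{Pitman},
\[
\frac{C_{n,j}}{n^\alpha}\to p_jS_\alpha,\qquad p_j:=\frac{\alpha\Gamma(j-\alpha)}{\Gamma(1-\alpha)\,j!}\asymp j^{-1-\alpha}.
\]
For real weights $a=(a_j)_{j\ge1}$, with $a_0:=0$, put $K_n^a=\sum_ja_jC_{n,j}$. Such sums include the number of components and the linear spectral statistics of the associated permutation matrices \cite{GWperm}. Their fluctuations are described by
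\[
W_n^a(t)=\frac{K^a_{\lfloor nt\rfloor}-\E(K^a_{\lfloor nt\rfloor}\mid\cP)}{n^{\alpha/2}},\qquad
Y_n^b(t)=\frac{\E(K^b_{\lfloor nt\rfloor}\mid\cP)-\lfloor nt\rfloor^\alpha S_\alpha\sum_jb_jp_j}{n^{\alpha/2}},\qquad t\in[0,1].
\]

The study of $W_n^a$ goes back to Karlin \cite{Karlin}, with functional versions for particular weights in \cite{DW,CK}. For general weights, the best result we know is that of Garza and Wang \cite{GW}. They prove convergence of $W_n^a$ when $|a_{i+j}-a_i|\le Cj^\beta$ for some $\beta<\alpha^2/2$. They also ask whether $\alpha^2/2$ can be raised to $\alpha/2$, and whether a bound on $|a_j|$ alone is enough.

Less is known about $Y_n^b$. Bercu and Favaro \cite{BF,BF2} proved central limit theorems at a single time, without separating the two parts. Wang \cite{Wang} proved the joint convergence of $(W_n^a,Y_n^b)$ for $a=b\equiv1$, and left open the problem of finding suitable conditions on general weights. Finitely supported weights were then treated in \cite{GW2}.

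To describe the limits, let $\xi$ be a standard Poisson process and set
\[
\mu(dy)=\frac{\alpha}{\Gamma(1-\alpha)}y^{-1-\alpha}\,dy\quad(y>0),\qquad g_a(y)=\E a_{\xi(y)}.
\]
Let $Z_a^{(1)}$ and $Z_b^{(2)}$ be centered Gaussian processes, independent of each other and of $\cP$, with
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov\big(Z_a^{(1)}(s),Z_a^{(1)}(t)\big)&=\int\Cov(a_{\xi(sy)},a_{\xi(ty)})\,\mu(dy),\\
\Cov\big(Z_b^{(2)}(s),Z_b^{(2)}(t)\big)&=\int g_b(sy)g_b(ty)\,\mu(dy).
\end{aligned}
\end{equation}
We call either process \emph{regular} if its variance integral is finite and it has a continuous version on $[0,\infty)$. Lemma \ref{lem:gauss} expresses this in terms of the covariance. We write $\|f\|_I=\sup_{t\in I}|f(t)|$.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:G}
|a_j|+|b_j|=O\big(j^{\alpha/2}/\sqrt{\log j}\,\big).
\end{equation}
\begin{enumerate}
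\item[(i)] If $Z_a^{(1)}$ and $Z_b^{(2)}$ are regular, then
\begin{equation}\label{eq:FCLT}
(W_n^a,Y_n^b)\Rightarrow S_\alpha^{1/2}\big(Z_a^{(1)},Z_b^{(2)}\big)\quad\text{in }D[0,1]^2.
\end{equation}
\item[(ii)] If $Z_a^{(1)}$ is not regular, then $\|W_n^a\|_{[0,1]}\to\infty$ in probability. If $Z_b^{(2)}$ is not regular, then $\|Y_n^b\|_{[0,1]}\to\infty$ in probability.
\end{enumerate}
\end{theorem}

Part (i) follows from a quenched statement, Theorem \ref{thm:quenched}. One might expect regularity of the limits to suffice for much larger weights, but \eqref{eq:G} is the exact boundary.

\begin{theorem}\label{thm:sharp}
Let $\phi_j\ge0$ be non-decreasing with $\limsup_j\phi_jj^{-\alpha/2}\sqrt{\log j}=\infty$. There are weights $0\le a_j\le\phi_j$, with $a_j=o(j^{\alpha/2})$, such that $Z_a^{(1)}$ and $Z_a^{(2)}$ are regular but neither $(W_n^a)$ nor $(Y_n^a)$ is tight in $D[0,1]$.
\end{theorem}

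The two theorems yield an explicit criterion. Set
\[
\Sigma_a(u)=\sum_{j\ge u}p_ja_j^2,\qquad I(a)=\int_0^\infty\Sigma_a(e^{x^2})^{1/2}\,dx.
\]

\begin{corollary}\label{cor:test}
Let $\phi_j\ge0$ be non-decreasing. Then \eqref{eq:FCLT} holds for all weights with $|a_j|,|b_j|\le\phi_j$ if and only if $I(\phi)<\infty$. For $\phi_j\asymp j^{\alpha/2}(\log j)^{-\gamma}$, this means $\gamma>1$.
\end{corollary}

In particular, $|a_j|+|b_j|\le Cj^\beta$ with $\beta<\alpha/2$ suffices. This answers both questions of \cite{GW} for Ewens--Pitman frequencies.

The proof separates about $\delta\log n$ of the largest components from the rest. Under \eqref{eq:G} these contribute $O(\sqrt\delta)$ in absolute value. Each remaining component contributes $O(1/\log n)$, which is small enough for chaining on a grid of polynomial size to work as it does for the Gaussian limit. Splitting a process into a chained part and an absolutely bounded part is a classical device for empirical processes \cite{GZ,LT}. The Poisson representation of $Y_n^b$ and the idea of conditioning on the large frequencies come from \cite{Wang}. The counterexample uses the universal sets of Alon, Bukh and Sudakov \cite{ABS}.

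\begin{remark}
The integral $I$ is of the type introduced by Salem and Zygmund \cite{SZ} for random Fourier series. Theorem \ref{thm:main} goes beyond this test. If $0\le b_j\uparrow$, then $(b_j-b_i)^2\le b_j^2-b_i^2$ for $i\le j$, so both limits have increments of variance at most $|t^\alpha-s^\alpha|\Sigma_b(1)$. Hence \eqref{eq:FCLT} holds for increasing weights $a_j=b_j\asymp j^{\alpha/2}(\log j)^{-\gamma}$ whenever $\gamma>1/2$. For $1/2<\gamma\le1$ it fails once the signs of $a_j$ are made to alternate (Section \ref{sec:test}). We do not characterize convergence for individual sequences that violate \eqref{eq:G}.
\end{remark}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:quenched} proves the quenched theorem, and Section \ref{sec:sharp} proves the converse statements.

\section{Preliminary results}\label{sec:prelim}

Put $R=S_\alpha^{1/\alpha}$, $\lambda_i=P_i/R$ and $\Gamma_i=\lambda_i^{-\alpha}/\Gamma(1-\alpha)$. Then $R=1/\sum_i\lambda_i$ and $\cP=\sigma((\lambda_i)_i)$. We use the following facts; see \cite[Chapters 2--4]{Pitman} and \cite[Lemma 2.1]{Wang}.
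\begin{itemize}
\item For $\theta=0$, the $\Gamma_i$ are the arrival times of a standard Poisson process. Equivalently, the $\lambda_i$ form a Poisson process with intensity $\mu$.
\item The law of the model for general $\theta$ has a density proportional to $S_\alpha^{\theta/\alpha}$ with respect to the law for $\theta=0$. In particular, these laws are equivalent.
\item Given $\cP$, the partitions arise by throwing balls independently into boxes with probabilities $(P_i)$.
\end{itemize}
Let $\xi_i$ be independent copies of $\xi$, independent of $\cP$, and let box $i$ receive balls at the jump times of $s\mapsto\xi_i(P_is)$. The time $\tau_m$ of the $m$-th ball is the $m$-th arrival of a standard Poisson process independent of $\cP$, with $\tau_0=0$. We may take $K_m^a=\sum_ia_{\xi_i(P_i\tau_m)}$. Note also that
\begin{equation}\label{eq:sibuya}
\int\PP(\xi(ty)=j)\,\mu(dy)=t^\alpha p_j,\qquad j\ge1.
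\end{equation}

For weights $a_j=o(j^{\alpha/2})$, set $M_j=\max_{i\le j}|a_i|$ and $w(y)=(\E M_{\xi(y)}^2)^{1/2}$. Jensen's inequality and the formula $g_a'(y)=\E[a_{\xi(y)}(\xi(y)/y-1)]$ give
\begin{equation}\label{eq:w}
w(y)\le C\min(y^{1/2},y^{\alpha/2}),\qquad |g_a'(y)|\le y^{-1/2}w(y)\le C.
\end{equation}
Moreover $w(y)=o(y^{\alpha/2})$ as $y\to\infty$. Under \eqref{eq:G}, splitting according to whether $\xi(y)\le\sqrt y$ gives
\begin{equation}\label{eq:wlog}
w(y)\le Cy^{\alpha/2}/\sqrt{\log y},\qquad y\ge2.
\end{equation}

Let $\cN(T,d,\varepsilon)$ be the least number of closed $d$-balls of radius $\varepsilon$, centered in $T$, that cover $T$. We use two classical theorems \cite[Chapters 11 and 13]{LT}. By Dudley's theorem, a Gaussian process has a version continuous in its $L^2$ pseudometric $d$ if $\int_0^1\sqrt{\log\cN(T,d,\varepsilon)}\,d\varepsilon<\infty$. By Fernique's theorem, this integral is finite for an $L^2$-continuous stationary Gaussian process that is almost surely bounded on a compact interval $T$.

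\begin{lemma}\label{lem:gauss}
Let $Z$ be one of the processes in \eqref{eq:cov}, with finite variance, and let $d(s,t)=\|Z(t)-Z(s)\|_2$. Then $d$ is continuous, and the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is regular;
\item[(b)] $\int_0^1\sqrt{\log\cN([0,K],d,\varepsilon)}\,d\varepsilon<\infty$ for every $K$;
\item[(c)] $\PP(\|Z\|_{\mathbb Q\cap[0,c]}<\infty)>0$ for some $c>0$.
\end{enumerate}
Let $\psi\ge0$ be non-decreasing. If $d(1,1+h)\le\psi(h)$ on $(0,1]$ and $\int_0^\infty\psi(e^{-x^2})dx<\infty$, then $Z$ is regular. If $d(1,1+h)\ge\psi(h)$ on $(0,1]$ and the integral diverges, then it is not. Finally, $I(a)<\infty$ implies that $Z_a^{(1)}$ and $Z_a^{(2)}$ are regular.
\end{lemma}

\begin{proof}
Split the integrals in \eqref{eq:cov} at $y=\kappa$. The lower part is continuous in $(s,t)$ by dominated convergence. The upper part tends to $0$ locally uniformly as $\kappa\to\infty$. So $d$ is continuous.

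The process $Z$ is self-similar with index $\alpha/2$. Cover $[0,K]$ by an initial interval of $d$-diameter at most $\varepsilon$ and $O(\log(2/\varepsilon))$ dyadic intervals. This shows that (b) is equivalent to the same condition on $[1,2]$.

Dudley's theorem gives (b)$\Rightarrow$(a), and (a)$\Rightarrow$(c) is clear. Under (c), the Gaussian zero--one law shows that the stationary process $X(u)=e^{-\alpha u/2}Z(e^u)$ is almost surely bounded on some compact interval, and hence on all of them. Locally, $d(e^u,e^v)\le C(\|X(u)-X(v)\|_2+|u-v|)$. So Fernique's theorem gives (b).

The test with $\psi$ is as in \cite{MS}. For $1\le s<t\le2$ we have $d(s,t)=s^{\alpha/2}d(1,t/s)$. The upper bound gives $\cN([1,2],d,2\psi(h))\le\lceil1/h\rceil$. The lower bound gives $\cN([1,2],d,\varepsilon)\ge1/(2h)$ for $\varepsilon<\psi(h)/2$. Both claims follow from $\int\sqrt{\log\cN}\,d\varepsilon=\int_0^\infty\mathrm{Leb}\{\varepsilon:\cN>e^{x^2}\}\,dx$.

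For the last claim, the variances at time $1$ are at most $\Sigma_a(1)<\infty$. With $t=1+h\le2$, both processes satisfy
\begin{align*}
d(1,t)^2&\le2\int\E\big[a_{\xi(ty)}^2+a_{\xi(y)}^2;\ \xi(ty)>\xi(y)\big]\mu(dy)
=2\sum_jp_ja_j^2\big(t^\alpha(1-t^{-j})+1-t^{\alpha-j}\big)\\
&\le C\sum_jp_ja_j^2\min(1,jh)\le C\big(\Sigma_a(h^{-1/2})+h^{1/2}\Sigma_a(1)\big).
\end{align*}
Now apply the test.
\end{proof}

The next lemma is a standard chaining argument, with the free parameter $L$ kept explicit.

\begin{lemma}\label{lem:chain}
Let $|T|\le e^\ell$ with $\ell\ge1$. Let $(X(t))_{t\in T}$ be a centered sum of independent processes bounded by $B$, or a compensated Poisson integral of functions bounded by $B$. Suppose $\|X(t)-X(s)\|_2\le Ad(s,t)+\eta$ for a pseudometric $d$. For $L\ge1$, $r>0$ and $1\le x\le\ell$, with probability at least $1-e^{-x}$,
\[
\max_{d(s,t)\le r}|X(t)-X(s)|\le C_0e^{2LB\ell}\Big(A\int_0^r\sqrt{\log\cN(T,d,\varepsilon)}\,d\varepsilon+Ar\sqrt x+\eta\sqrt\ell\Big)+\frac{C_0}L,
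\]
where $C_0$ is universal.
\end{lemma}

\begin{proof}
Let $\Delta$ be an increment of $X$ with standard deviation at most $\sigma$. Since $e^u-1-u\le u^2e^{|u|}/2$, we have $\log\E e^{z\Delta}\le z^2\sigma^2e^{4LB\ell}/2$ for $|z|\le L\ell$. Therefore
\begin{equation}\label{eq:link}
\PP\big(|\Delta|>\sqrt{2v}\,\sigma e^{2LB\ell}+2v/(L\ell)\big)\le2e^{-v},\qquad v>0.
\end{equation}
Choose $T_k\subset T$ with $|T_k|\le2^{2^k}$ minimizing $e_k=\max_td(t,T_k)$, and let $\pi_k$ be a nearest-point map. Let $k_1$ be the least $k$ with $2^k\ge2\ell$, and take $T_{k_1}=T$ and $\pi_{k_1}=\mathrm{id}$. Let $k_0\le k_1$ be the least $k\ge0$ with $e_k\le r$ and $2^k\ge x$.

Any $s,t$ with $d(s,t)\le r$ are joined by the link $(\pi_{k_0}s,\pi_{k_0}t)$, of length at most $3r$, and by links $(\pi_{k-1}u,\pi_ku)$, of length at most $2e_{k-1}$, for $u=s,t$ and $k_0<k\le k_1$. There are at most $4^{2^k}$ links at level $k$. Apply \eqref{eq:link} to each with $v=5\cdot2^k$. The total exceptional probability is at most $e^{-x}$. Since $\cN(T,d,\varepsilon)>2^{2^k}$ for $\varepsilon<e_k$,
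\[
2^{k_0/2}r+\sum_{k\ge k_0}2^{k/2}e_k\le C\Big(r\sqrt x+\int_0^r\sqrt{\log\cN(T,d,\varepsilon)}\,d\varepsilon\Big).
\]
Summing over the links and using $2^{k_1}\le4\ell$ finishes the proof.
\end{proof}

\section{A quenched functional central limit theorem}\label{sec:quenched}

Let $\epsilon_n\downarrow0$ with $\epsilon_nn^\alpha\uparrow\infty$. As in \cite{Wang}, let $\cP_n$ be generated by the restriction of $\sum_i\delta_{\Gamma_i}$ to $[0,\epsilon_nn^\alpha]$, so that $\cP_n\uparrow\cP$. Put
\[
v_n=\sup_{0<t\le1}\int_{\epsilon_n^{-1/\alpha}}^{n}g_b(ty)^2\,\mu(dy).
\]

\begin{theorem}\label{thm:quenched}
Assume \eqref{eq:G}, and let $Z_a^{(1)}$ and $Z_b^{(2)}$ be regular.
\begin{enumerate}
\item[(i)] Almost surely, the conditional law of $W_n^a$ given $\cP$ converges weakly to that of $S_\alpha^{1/2}Z_a^{(1)}$.
\item[(ii)] The conditional law of $(W_n^a,Y_n^b)$ given $\cP_n$ converges weakly, in probability, to the conditional law of $S_\alpha^{1/2}(Z_a^{(1)},Z_b^{(2)})$ given $\cP$. The convergence is almost sure if $v_n\log\log n\to0$.
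\item[(iii)] For $b\equiv1$, the convergence in (ii) is almost sure if and only if $\epsilon_n\log\log n\to0$.
\end{enumerate}
\end{theorem}

Taking expectations in (ii) gives Theorem \ref{thm:main}(i). For bounded $b$ we have $v_n\le C\epsilon_n$. So (ii) contains \cite[Theorem 3.1]{Wang}, and (iii) shows that the hypothesis made there is necessary. For every $b$ satisfying \eqref{eq:G}, \eqref{eq:wlog} gives $v_n\le C\log(\epsilon_nn^\alpha)/\log(1/\epsilon_n)$. Thus $\epsilon_n=n^{-\alpha}\log n$, for large $n$, always gives almost sure convergence.

\subsection{Proof for the Poissonized model}

Set $\mu_n=n^{-\alpha}\sum_i\delta_{n\lambda_i}$. For a Borel set $E\subset(0,\infty)$ and $t\ge0$, define
\[
\wt W_n^E(t)=n^{-\alpha/2}\sum_{i:\,n\lambda_i\in E}\big(a_{\xi_i(n\lambda_it)}-g_a(n\lambda_it)\big),\qquad
\wt Y_n^E(t)=n^{\alpha/2}\int_Eg_b(ty)\,(\mu_n-\mu)(dy).
\]
We omit $E$ when it is $(0,\infty)$. For $\theta=0$, $n^\alpha\mu_n$ is a Poisson process with intensity $n^\alpha\mu$. With $u_n=(\Gamma(1-\alpha)\epsilon_n)^{-1/\alpha}$, the restriction of $\mu_n$ to $[u_n,\infty)$ generates $\cP_n$.

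\begin{proposition}\label{prop:poisson}
Let $\theta=0$. Under the assumptions of Theorem \ref{thm:quenched}, the following hold for every $K$.
\begin{enumerate}
\item[(a)] $\wt Y_n\Rightarrow Z_b^{(2)}$ in $C[0,K]$.
\item[(b)] Almost surely, conditionally on $\cP$, $\wt W_n\Rightarrow Z_a^{(1)}$ in $D[0,K]$.
\item[(c)] $\|\wt Y_n^{[u_n,\infty)}\|_{[0,K]}\to0$ in probability, and almost surely if $v_n\log\log n\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $K\ge\Gamma(1-\alpha)^{1/\alpha}$. Fix a rational $\delta\in(0,1)$ and put $y_n=n(\delta\log n)^{-1/\alpha}$. All estimates are for large $n$, and $w$ refers to $a$ or $b$ as appropriate.

\emph{Step 1: the largest boxes.} Almost surely $\lambda_i\le Ci^{-1/\alpha}$, with $C$ random. So at most $C\delta\log n$ indices have $n\lambda_i\ge y_n$. By \eqref{eq:wlog}, almost surely,
\begin{equation}\label{eq:top}
n^{\alpha/2}\int_{[y_n,\infty)}w(Ky)\,(\mu_n+\mu)(dy)\le\frac{C}{\sqrt{\log n}}\Big(\sum_{i\le C\delta\log n}i^{-1/2}+\Big(\frac n{y_n}\Big)^{\alpha/2}\Big)\le C\sqrt\delta,
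\end{equation}
where $C$ does not depend on $\delta$. The left side bounds $\|\wt Y_n^E\|_{[0,K]}$ for every $E\subset[y_n,\infty)$. Twice the left side bounds $\E(\|\wt W_n^{[y_n,\infty)}\|_{[0,K]}\mid\cP)$. Since we can let $\delta\downarrow0$ at the end, it suffices to treat the range $(0,y_n)$.

\emph{Step 2: truncation and discretization.} Let $J=\lceil2Ky_n\rceil$ and $\hat a_j=a_{\min(j,J)}$. For $y\le y_n$ and $q=1,2$,
\begin{equation}\label{eq:trunc}
\E\sup_{t\le K}|a_{\xi(ty)}-\hat a_{\xi(ty)}|^q\le C\,\E[\xi(Ky);\xi(Ky)>J]\le Cye^{-cy_n}.
\end{equation}
Hence we may replace $\wt W_n^{(0,y_n)}$ by the process $X_n$ built in the same way from $\hat a$. By \eqref{eq:G} and \eqref{eq:wlog}, both $n^{-\alpha/2}|\hat a_j|$ and $n^{-\alpha/2}|g_b(ty)|$, for $t\le K$ and $y\le y_n$, are at most
\[
B:=C_\delta/\log n,
\]
with $C_\delta$ deterministic.

Let $T_n$ be the grid of mesh $K/n^3$ in $[0,K]$, and let $\ell=4\log n$. Then $|T_n|\le e^\ell$, and $B\ell$ is constant. By \eqref{eq:w}, the centering of $X_n$ and the processes $\wt Y_n^E$, $E\subset(0,y_n)$, are Lipschitz in $t$ with constant $Cn(1+1/R)$. Also, with conditional probability tending to one, no grid cell contains two arrivals of balls. So, up to a uniform $o(1)$, each of these processes equals its value at one of the two neighboring grid points. It is enough to control them on $T_n$.

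\emph{Step 3: proof of (a).} For $f\in L^1(\mu)\cap L^2(\mu)$, dominated convergence gives
\begin{equation}\label{eq:cf}
n^\alpha\int\big(e^{in^{-\alpha/2}f}-1-in^{-\alpha/2}f\big)\,d\mu\to-\frac12\int f^2\,d\mu.
\end{equation}
This proves finite-dimensional convergence. Apply Lemma \ref{lem:chain} to $\wt Y_n^{(0,y_n)}$ with $A=1$, $\eta=0$ and the pseudometric $d$ of $Z_b^{(2)}$. Note that $\cN(T_n,d,2\varepsilon)\le\cN([0,K],d,\varepsilon)$. Choose $x$ and $L$ large, and then $r$ small. By Lemma \ref{lem:gauss}(b), the bound becomes arbitrarily small, uniformly in $n$. Since $d$ is uniformly continuous on $[0,K]^2$, tightness follows.

\emph{Step 4: proof of (b).} Now let $d$ be the pseudometric of $Z_a^{(1)}$. For fixed $s,t$, set
\[
V=\Var(X_n(t)-X_n(s)\mid\cP)=\int_{(0,y_n)}\Var(\hat a_{\xi(ty)}-\hat a_{\xi(sy)})\,\mu_n(dy).
\]
This is a Poisson integral with jumps in $[0,4B^2]$, and $\E V\le2d(s,t)^2+1/n$ by \eqref{eq:trunc}. For $z\ge1$, convexity gives $\log\E\exp(zV/4B^2)\le(e^z-1)\E V/4B^2$. Hence
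\[
\PP\big(V>e^z\,\E V+32B^2z^{-1}\log n\big)\le n^{-8}.
\]
There are $O(n^6)$ pairs in $T_n$. By the Borel--Cantelli lemma, almost surely, for each integer $z$ and all large $n$, Lemma \ref{lem:chain} applies conditionally on $\cP$ with
\[
A=(2e^z)^{1/2},\qquad \eta\sqrt\ell\le C_\delta'z^{-1/2}+o(1).
\]
Choose $x$ and $L$ large, then $z$ large, then $r$ small. This gives conditional asymptotic equicontinuity.

Similarly, $\Cov(X_n(s),X_n(t)\mid\cP)$ is a Poisson integral with jumps at most $B^2$ in absolute value and variance $O(B^2)$. By \eqref{eq:trunc}, its mean tends to the covariance in \eqref{eq:cov}. By Bernstein's inequality, it deviates from its mean by more than a fixed amount with probability at most $2e^{-c\log^2n}$. Thus the conditional covariances converge almost surely at all rational times. The summands of $X_n$ are $O(1/\log n)$, so Lindeberg's theorem completes the proof of (b).

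\emph{Step 5: proof of (c).} We have $v_n\le\sup_{t\le1}t^\alpha\int_{t\epsilon_n^{-1/\alpha}}^\infty g_b^2\,d\mu\to0$. For $E\subset[u_n,y_n)$ and $t\le K$, a change of variables gives $\Var\wt Y_n^E(t)\le K^\alpha v_n$. Apply Lemma \ref{lem:chain} to $\wt Y_n^E$ with its own $L^2$ pseudometric. That pseudometric is dominated by the one of $Z_b^{(2)}$, and its diameter is at most $2(K^\alpha v_n)^{1/2}$. Taking $x$ and $L$ large and fixed gives convergence in probability.

If $v_n\log\log n\to0$, take $x=2\log\log n$ instead. For every $\varepsilon>0$ and all large $n$, we get
\begin{equation}\label{eq:small}
\sup_{E\subset[u_n,y_n)}\PP\big(\|\wt Y_n^E\|_{T_n}>\varepsilon\big)\le(\log n)^{-2}.
\end{equation}
For $N=2^k$ and $N/2<n\le N$,
\[
\wt Y_n^{[u_n,\infty)}(t)=(N/n)^{\alpha/2}\,\wt Y_N^{[Nu_n/n,\infty)}(nt/N).
\]
The sets $E_n=[Nu_n/n,y_N)$ increase with $n$ and lie in $[u_N,y_N)$. So the $\wt Y_N^{E_n}$ are partial sums of independent random vectors. Etemadi's maximal inequality and \eqref{eq:small} give
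\[
\PP\Big(\max_{N/2<n\le N}\|\wt Y_N^{E_n}\|_{T_N}>3\varepsilon\Big)\le3(\log N)^{-2},
\]
which is summable in $k$. The Borel--Cantelli lemma and Steps 1 and 2 prove (c).
\end{proof}

\subsection{De-Poissonization}

This step uses no information on the increments of the weights.

\begin{lemma}\label{lem:depois}
Suppose $|a_j|+|b_j|=o(j^{\alpha/2})$. Almost surely, $\|Y_n^b-\wt Y_n(R\,\cdot)\|_{[0,1]}\to0$, and
\[
\max_{0\le m\le n}\ \sup_{\tau_m\le s<\tau_{m+1}}\big|W_n^a(m/n)-\wt W_n(Rs/n)\big|\to0
\]
in conditional probability given $\cP$.
\end{lemma}

\begin{proof}
We may take $a=b$. Condition on $\cP$, and put $F(s)=\sum_ig_a(P_is)$ and $G_m=\E(K_m^a\mid\cP)$. The total variation distance between $\mathrm{Bin}(m,p)$ and $\mathrm{Poisson}(mp)$ is at most $p$ \cite{BH}. Also,
\[
\E[\xi(mp);\xi(mp)>2m]\le mp\,\PP(\xi(m)\ge2m)\le p.
\]
Summing over $p=P_i$ gives
\begin{equation}\label{eq:GF}
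|G_m-F(m)|\le2M_{2m}+C=o(m^{\alpha/2}).
\end{equation}
By \eqref{eq:w}, $F'$ is bounded, and
\begin{equation}\label{eq:Fprime}
s^{(1-\alpha)/2}|F'(s)|\le\sum_iP_i^{(1+\alpha)/2}\,\frac{w(P_is)}{(P_is)^{\alpha/2}}\to0\qquad(s\to\infty).
\end{equation}
Here we used dominated convergence: $\sum_iP_i^{(1+\alpha)/2}<\infty$ because $(1+\alpha)/2>\alpha$. By \eqref{eq:sibuya},
\[
n^{\alpha/2}\wt Y_n(Rt)=F(nt)-(nt)^\alpha S_\alpha\sum_ja_jp_j,
\]
and the first claim follows.

For $\tau_m\le s<\tau_{m+1}$, the difference in the second claim equals $n^{-\alpha/2}(F(s)-G_m)$. Since $\tau_m\sim m$, \eqref{eq:Fprime} gives
\[
|F(s)-F(m)|\le\eta_m\,m^{(\alpha-1)/2}\big(|\tau_m-m|+|\tau_{m+1}-m|\big),
\]
with $\eta_m\to0$ almost surely. By the H\'ajek--R\'enyi inequality,
\[
\PP\Big(\max_{1\le m\le n+1}m^{(\alpha-1)/2}|\tau_m-m|>xn^{\alpha/2}\Big)\le\frac1{x^2n^\alpha}\sum_{m=1}^{n+1}m^{\alpha-1}\le\frac C{x^2}.
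\]
Together with \eqref{eq:GF}, this proves the second claim.
\end{proof}

\subsection{Joint convergence}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
It suffices to treat $\theta=0$. For (i), this follows from equivalence of the laws. For (ii) and (iii), we use the merging argument of Blackwell and Dubins \cite{BD}. Let $Q>0$ be the density from Section \ref{sec:prelim}, and let $Q_n=\E(Q\mid\cP_n)$, computed for $\theta=0$. For $|X|\le1$, the conditional expectations of $X$ given $\cP_n$ under the two laws differ by at most $\E(|Q-Q_n|\mid\cP_n)/Q_n$. For $n\ge m$, the numerator is at most $2\E(|Q-Q_m|\mid\cP_n)$, which tends to $2|Q-Q_m|$. Letting $m\to\infty$ shows that the difference vanishes almost surely.

(i) We have $R\tau_{\lfloor nt\rfloor}/n\to Rt$ uniformly on $[0,1]$. By Lemma \ref{lem:depois} and Proposition \ref{prop:poisson}(b), $W_n^a$ converges conditionally to $Z_a^{(1)}(R\,\cdot)$. By self-similarity, this has the conditional law of $S_\alpha^{1/2}Z_a^{(1)}$.

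(ii) Let $f$ be bounded and Lipschitz on $D[0,1]^2$. Put $V_n=\wt Y_n^{(0,u_n)}$ and
\[
\Psi(r,h)=\E f\big(r^{\alpha/2}Z_a^{(1)},h(r\,\cdot)\big),\qquad r>0,\ h\in C[0,\infty).
\]
The function $\Psi$ is bounded and continuous. The convergence in (i) holds in the bounded Lipschitz metric, and $Y_n^b$ is $\cP$-measurable. So Lemma \ref{lem:depois} and Proposition \ref{prop:poisson}(c) give
\[
\E\big(f(W_n^a,Y_n^b)\mid\cP\big)-\Psi(R,V_n)\to0
\]
in probability, and almost surely if $v_n\log\log n\to0$. These differences are bounded. By conditional dominated convergence, their conditional expectations given $\cP_n$ tend to zero in the same sense.

The process $V_n$ is independent of $\cP_n$, and $V_n\Rightarrow Z_b^{(2)}$ by Proposition \ref{prop:poisson}(a),(c). By martingale convergence, the conditional law of $R$ given $\cP_n$ tends almost surely to the point mass at $R$. Slutsky's lemma, applied to regular conditional laws, yields
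\[
\E\big(\Psi(R,V_n)\mid\cP_n\big)\to\E\Psi(r,Z_b^{(2)})\big|_{r=R}\quad\text{almost surely}.
\]
By self-similarity, this is the required limit. A countable convergence-determining family of functions $f$ gives (ii).

(iii) Only necessity remains. Put $m_n=\epsilon_nn^\alpha$, $U(m)=\#\{i:\Gamma_i\le m\}-m$, and
\[
\chi_n=n^{-\alpha/2}U(m_n),\qquad\zeta_n=n^{-\alpha/2}\|U\|_{[0,m_n]}.
\]
Both are $\cP_n$-measurable. Since $g_b(y)=1-e^{-y}$, integration by parts gives
\begin{equation}\label{eq:shift}
\big|\wt Y_n^{[u_n,\infty)}(R)-\chi_n\big|\le2e^{-Ru_n}\zeta_n.
\end{equation}
By the law of the iterated logarithm, $\zeta_n\le2(\epsilon_n\log\log n)^{1/2}$ eventually.

Suppose $\epsilon_N\log\log N\ge c>0$ for arbitrarily large $N$, and consider such an $N$. For $\sqrt N\le n\le N$ we have $\epsilon_n\log\log n\ge c/2$, $m_n\ge N^{\alpha/4}$ and $m_{n+1}\le2m_n$. We can therefore select at least $c'\log N$ indices in this range for which successive values of $m_n$ have ratios in $[2,4]$. The corresponding increments of $U$ are independent. By the Berry--Esseen theorem, an increment ending at $m$ exceeds $\frac12\sqrt{m\log\log N}$ with probability at least $(\log N)^{-1/2}$. With probability tending to one, some increment does so. Consequently, almost surely, for infinitely many $n$,
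\[
|\chi_n|\ge\tfrac14(\epsilon_n\log\log n)^{1/2}\ge\max(\zeta_n/8,\sqrt c/6).
\]
Along these $n$, \eqref{eq:shift} and Lemma \ref{lem:depois} show that
\[
Y_n^b(1)=V_n(R)+\chi_n(1+o(1))+o(1)
\]
in conditional probability given $\cP_n$. The first term already has the claimed Gaussian limit, and $\chi_n$ stays away from zero. So $Y_n^b(1)$ cannot have that limit.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Divergence in probability is preserved under equivalent laws, so we take $\theta=0$. By Lemma \ref{lem:depois}, for each $c>0$, on the event $\{R>c\}$,
\begin{equation}\label{eq:transfer}
\|W_n^a\|_{[0,1]}\ge\|\wt W_n\|_{[0,c]}-o_\PP(1),\qquad\|Y_n^b\|_{[0,1]}\ge\|\wt Y_n\|_{[0,c]}-o_\PP(1).
\end{equation}

\subsection{Necessity of regularity}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $X_n$ denote $\wt W_n$ or $\wt Y_n$, and let $Z$ be the corresponding non-regular process. The process $X_n^{(0,\kappa)}$ is a compensated integral of square-integrable functions against the marked Poisson process $(n\lambda_i,\xi_i)_i$. As in \eqref{eq:cf}, its finite-dimensional laws converge to those of the Gaussian process $Z^\kappa$ obtained by restricting \eqref{eq:cov} to $y<\kappa$.

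Let $X_n'$ be an independent copy of $X_n^{(0,\kappa)}$, and let $T\subset(0,c]$ be finite and non-empty. Conditioning on the independent remainder $X_n^{[\kappa,\infty)}$ and using Jensen's inequality gives
\[
\PP(\|X_n\|_{[0,c]}\le x)^2\le\PP(\|X_n^{(0,\kappa)}-X_n'\|_T\le2x).
\]
Hence
\[
\limsup_n\PP(\|X_n\|_{[0,c]}\le x)^2\le\PP(\|Z^\kappa\|_T\le\sqrt2\,x).
\]
If the variance of $Z$ is infinite, the right side vanishes as $\kappa\to\infty$. Otherwise, let $\kappa\to\infty$ and then $T\uparrow\mathbb Q\cap(0,c]$; it vanishes by Lemma \ref{lem:gauss}(c). Now use \eqref{eq:transfer} and let $c\downarrow0$.
\end{proof}

\subsection{Optimality of the growth condition}

The weights will be supported on a sparse set that many boxes can nevertheless visit at the same time.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The weights.} By the assumption on $\phi$, we can choose large integers $k=k_q\ge16^q$, $q\ge1$, with $k_{q+1}\ge k_q+5$ and
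\[
\beta:=2^qe^{k\alpha/2}/\sqrt k\le\phi_{\lceil e^k\rceil}.
\]
We suppress the index $q$, and take limits as $q\to\infty$. Put
\[
\rho=16^{-q},\qquad H=\lceil e^{k/4}\rceil,\qquad m=\lfloor k/(100q)\rfloor.
\]

There is a set $U\subset\mathbb Z/H\mathbb Z$ with $|U|\le2\rho H$ that contains a translate of every set of at most $m$ elements (compare \cite{ABS}). To see this, include each element independently with probability $\rho$. Every $m$-element set has at least $H/m^2$ disjoint translates. So the covering property fails with probability at most $H^m\exp(-\rho^mH/m^2)<1/2$. The size bound fails with probability at most $1/2$, by Markov's inequality.

Write $\iota(x)=\lfloor H\log x\rfloor\bmod H$. On the block $e^k\le j<e^{k+4}$, set
\[
a_j=\beta\cdot\mathbf 1\big\{j\text{ is even and }\iota(j)\in U+\{-1,0,1\}\big\}.
\]
Set $a_j=0$ outside the blocks. Then $0\le a_j\le\phi_j$ and $a_j=o(j^{\alpha/2})$. The nonzero weights in a block have total $p_j$-mass at most $C\rho e^{-k\alpha}$. So the block contributes at most $C4^{-q}/k$ to $\Sigma_a(1)$, and
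\[
I(a)\le C\sum_q\sqrt{k_q+4}\;2^{-q}/\sqrt{k_q}<\infty.
\]
By Lemma \ref{lem:gauss}, both limits are regular.

\emph{Aligning the boxes.} Take $b=a$, $n=\lceil e^km^{1/\alpha}\rceil$ and $E=[e^{k+2},e^{k+3})$. Call box $i$ \emph{selected} if $n\lambda_i\in E$. The number $\nu$ of selected boxes is Poisson with mean $(c_1+o(1))m$, where $c_1=(e^{-2\alpha}-e^{-3\alpha})/\Gamma(1-\alpha)\in(0,1)$. So $c_1m/2\le\nu\le m$ with probability tending to one. On this event,
\begin{equation}\label{eq:large}
n^{-\alpha/2}\nu\beta\asymp2^q\sqrt{m/k}\asymp2^q/\sqrt q\to\infty.
\end{equation}
By the choice of $U$, there is $t_0=e^{-s/H}$, with $s\in\{0,\dots,H-1\}$, such that $\iota(n\lambda_it_0)\in U$ for every selected box. We choose it as a function of the selected points only.

Put $t_l=t_0+le^{-k}$ for $0\le l\le e^{k/2}$. Then $t_l\le2$ and $t_l/t_0=1+o(1/H)$. For a selected box and $x=n\lambda_it_l$, Chebyshev's inequality gives $|\xi(x)-x|\le x/(4H)$ except with probability $O(e^{-k/2})$. When this inequality holds, $a_{\xi(x)}=\beta\,\mathbf 1\{\xi(x)\text{ even}\}$. By \eqref{eq:w} and the Cauchy--Schwarz inequality, it follows that
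\begin{equation}\label{eq:half}
g_a(n\lambda_it_l)=\beta(1/2+o(1)),
\end{equation}
uniformly in $l$ and in the selected boxes.

\emph{The process $\wt Y_n$.} For $y\in E$, the variable $\xi(t_0y)$ leaves the block with probability $O(e^{-k})$. By \eqref{eq:sibuya} and \eqref{eq:w},
\[
n^\alpha\int_Eg_a(t_0y)\,\mu(dy)\le Cn^\alpha e^{-k\alpha}\big(\rho\beta+e^{k\alpha/2-k/2}\big)=o(m\beta).
\]
Thus \eqref{eq:large} and \eqref{eq:half} give $\wt Y_n^E(t_0)\to\infty$ in probability.

\emph{The process $\wt W_n$.} Between $t_{l-1}$ and $t_l$, each selected box receives a Poisson number of balls with mean at least $1$. Given the past, all selected boxes therefore have even counts at time $t_l$ with probability at least $3^{-m}\ge e^{-k/4}$. With probability tending to one, this happens at some $t_l$. Call the first such time $t^*$, and set $t^*=t_0$ if there is none.

Apply the Chebyshev bound at the first and last $t_l$, and use monotonicity of $\xi_i$. Except with probability $O(me^{-k/2})$, every selected count lies in the block and has $\iota$-value in $U+\{-1,0,1\}$ throughout this period. So every selected box has weight $\beta$ at time $t^*$. By \eqref{eq:large} and \eqref{eq:half}, $\wt W_n^E(t^*)\to\infty$ in probability.

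\emph{Conclusion.} The processes $\wt Y_n^{E^c}$ and $\wt W_n^{E^c}$ are independent of the selected boxes, hence of $t_0$ and $t^*$. They are centered, with variances at most $2^\alpha\Sigma_a(1)$ on $[0,2]$. So $\|\wt Y_n\|_{[0,2]}$ and $\|\wt W_n\|_{[0,2]}$ diverge in probability along our sequence of $n$. Since $1/R$ is a positive stable variable, $\PP(R>2)>0$. By \eqref{eq:transfer}, neither $(W_n^a)$ nor $(Y_n^a)$ is tight.
\end{proof}

\subsection{The integral test}\label{sec:test}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Suppose $I(\phi)<\infty$. The integrand is non-increasing, so $\Sigma_\phi(u)=O(1/\log u)$. Since $\phi_j^2\le Cj^\alpha\Sigma_\phi(j)$, all weights bounded by $\phi$ satisfy \eqref{eq:G}. Lemma \ref{lem:gauss} and Theorem \ref{thm:main}(i) give \eqref{eq:FCLT}.

Suppose $I(\phi)=\infty$. If $\phi$ violates \eqref{eq:G}, apply Theorem \ref{thm:sharp}. Otherwise take $a_j=(-1)^j\phi_j$, with $\phi_0=0$. Given $\xi(y)=j$, the variable $a_{\xi((1+h)y)}$ is at least $\phi_j$ or at most $-\phi_j$, according to a parity. The two cases have probabilities $(1\pm e^{-2hy})/2$. So its conditional variance is at least $\phi_j^2(1-e^{-4hy})$.

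If $Z_a^{(1)}$ has finite variance, it follows that for $h\in(0,1]$,
\[
\E\big(Z_a^{(1)}(1+h)-Z_a^{(1)}(1)\big)^2\ge\frac12\int_{1/h}^\infty\E\phi_{\xi(y)}^2\,\mu(dy)\ge c\int_{1/h}^\infty\phi_{\lfloor y/2\rfloor}^2\,\mu(dy)\ge c'\,\Sigma_\phi(1/h).
\]
By Lemma \ref{lem:gauss}, $Z_a^{(1)}$ is not regular; the same is true by definition if its variance is infinite. Theorem \ref{thm:main}(ii) then shows that \eqref{eq:FCLT} fails.

Finally, let $\phi_j\asymp j^{\alpha/2}(\log j)^{-\gamma}$. The integrand of $I(\phi)$ is infinite if $\gamma\le1/2$, and of order $x^{1-2\gamma}$ otherwise. So $I(\phi)<\infty$ exactly when $\gamma>1$.
\end{proof}

\end{document}
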